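# An adaptive Lindeberg principle for low-degree operators, with applications to nonlocal games under correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The value of a nonlocal game is uncomputable when the players share unlimited perfect EPR pairs. It is known to be computable when the pairs suffer independent noise. We show that independence is not needed. For noise with arbitrary classical correlations, a bounded number of pairs is nearly optimal. For noisy sources with maximally mixed marginals and either finite quantum memory or exponential clustering, the value is computable, and the associated proof systems with constant-length answers are contained in NEXP.

We also let any number of players choose an arbitrary state before the noise acts. The value remains computable if the entropy of each player's register is within a given constant of its maximum, and some such restriction is necessary. The proofs rest on a Lindeberg principle along a martingale that deletes qubits adaptively.

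## 1 Introduction

In a nonlocal game, players who cannot communicate answer a referee's questions by measuring a shared state. With an unlimited supply of perfect EPR pairs, no algorithm can approximate their best winning probability. This is the theorem MIP\* = RE [11].

Qin and Yao [17, 18] showed that the value becomes computable when the pairs are noisy. Dong, Fu, Natarajan, Qin, Xu and Yao [5] placed the corresponding proof systems with constant-length answers in NEXP. These theorems concern independent copies of one noisy state with maximally mixed marginals. They leave open whether the collapse is caused by noise or by independence. The distinction matters because channels have memory [12, 14], and because error correction works by correlating qubits.

We answer this question in two settings. In the first, a source with dependent pairs is prescribed. In the second, the players choose their state freely.

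### 1.1 Sources with memory

Section 3 keeps the condition of maximally mixed marginals from [5, 17] and drops independence. Theorem 3.1 bounds the number of pairs that the players need under classically correlated noise. It requires no stationarity or mixing.

Theorem 3.2 treats quantum correlations between pairs. It covers noisy sources with finite memory, and exponentially clustering sources in any lattice dimension. Corollary 3.1 extends both the computability theorem of [17] and the NEXP upper bound of [5] to these sources. We are not aware of an earlier result of this kind for a source that does not split into independent blocks.

### 1.2 States chosen by the players

In Section 4, any number of players prepare any state, and each qubit is then depolarized. If the noise is weak, error-correcting codes restore the uncomputable noiseless value. Codes, however, need registers whose entropy is far from maximal.

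Theorem 4.2 shows that every way of restoring uncomputability has this feature: the value is computable under any given bound on the local entropy deficit. No other assumption is made on the state.

### 1.3 The adaptive Lindeberg principle

The argument of [17] follows work on classical non-interactive simulation [4, 8, 9]. It replaces qubits by Gaussian variables, using an invariance principle in the style of [16], reduces the Gaussian dimension, and converts back. This uses the fact that the pairs are independent and interchangeable.

We keep the smoothing and rounding steps of [17] but work with the original qubits throughout. We repeatedly pick the qubit that currently has the least influence and toss a coin. The part of each operator that acts on this qubit is either deleted or multiplied by $\sqrt2$. A Taylor expansion shows that spectra are preserved up to errors that are summable in the number of surviving qubits.

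Lindeberg's method for martingales, with a stopping time that caps the variance, is classical; see [1] for a high-dimensional version. Martingales that delete or reweight terms are used for graph sparsification in [13].

### 1.4 Organization

Section 1.5 fixes notation. Section 2 states the Lindeberg principle. Sections 3 and 4 contain the two applications. All proofs are in the appendices.

### 1.5 Notation

For a finite set $V$ of qubits, $\mathcal M_V$ is its matrix algebra and $\tau$ is the normalized trace, that is, the maximally mixed state. We write $\|X\|_p=\tau(|X|^p)^{1/p}$, and $\|X\|$ for the operator norm. The positive and negative parts of a Hermitian $X$ are $X_\pm$. The letter $C$ denotes universal constants.

Every $X$ has a Pauli expansion $X=\sum_u\hat X(u)\sigma_u$ over $u\in\{0,1,2,3\}^V$. The weight $|u|$ is the size of the support of $u$, and the degree of $X$ is the largest weight that occurs. For Hermitian $X$ of degree at most $d$, Montanaro and Osborne [15] proved
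$$\|X\|_p\le (p-1)^{d/2}\|X\|_2\qquad(p\ge2).\tag{1.1}$$

Depolarizing noise is the map $T_\rho\sigma_u=\rho^{|u|}\sigma_u$, with $0<\rho<1$. For $B\subset V$, the normalized partial trace $E_B$ deletes every term whose support meets $B$. We put $\nabla_B=\mathrm{id}-E_B$. Both $T_\rho$ and $E_B$ map POVMs to POVMs.

A *measurement system* $P=(P^x_s)$ consists of one POVM with outcomes $s\in[a]$ for each question $x\in[q]$. A $k$-player game $G$ is a rational distribution on $[q]^k$ together with a predicate on questions and answers. A state $\psi$ and $k$ measurement systems determine the *entries* $\psi(P^{x_1}_{1,s_1}\otimes\cdots\otimes P^{x_k}_{k,s_k})$. If every entry changes by at most $\epsilon$, the winning probability changes by at most $a^k\epsilon$.

A value is *computable* if an algorithm approximates it to any requested accuracy. Numerical parameters are taken to be rational.

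## 2 A Lindeberg principle for low-degree operators

**Assumption 1.** The operators $X^1,\dots,X^N\in\mathcal M_V$ are Hermitian, have degree at most $d$ (where $d\ge1$), and satisfy $\|X^r\|_2\le1$. The sets $B_1,\dots,B_n\subset V$, called blocks, are disjoint.

The blocks need not cover $V$. For weights $w\in[0,\infty)^n$ define
$$X_w=\prod_{j=1}^n(E_{B_j}+w_j\nabla_{B_j})X,\qquad I_j(w)=\sum_{r=1}^N\|\nabla_{B_j}X^r_w\|_2^2 .$$
The map $X\mapsto X_w$ fixes the identity and does not increase the degree. If $w_j=0$, then $X_w$ does not act on $B_j$.

Call a real bilinear form $\beta$ on Hermitian operators *block diagonal* if $|\beta(X,Y)|\le\|X\|_2\|Y\|_2$, and $\beta(\sigma_u,\sigma_v)=0$ unless $u$ and $v$ meet the same blocks. For $t\in\mathbb R^N$ write $\langle t,X\rangle=\sum_rt_rX^r$.

**Theorem 2.1 (Adaptive Lindeberg principle).** *Under Assumption 1, let $m\ge1$ be an integer and set*
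$$\delta_m=2\cdot3^d(8dN)^{3/2}m^{-1/2}.$$
*There is a random weight vector $w$ with the following properties.*

*(i) With probability at least $7/8$, at most $m$ weights are nonzero.*

*(ii) For all $t\in\mathbb R^N$, we have $\mathbb E\big|\tau(e^{i\langle t,X_w\rangle})-\tau(e^{i\langle t,X\rangle})\big|\le\delta_m(|t|^2+|t|^3)$.*

*(iii) For every block diagonal $\beta$ and all $r,r'$, we have $\mathbb E\big|\beta(X^r_w,X^{r'}_w)-\beta(X^r,X^{r'})\big|\le\delta_m$.*

*(iv) $\mathbb E\sum_jI_j(w)^2\le\sum_jI_j(\mathbf 1)^2+\delta_m^2$.*

The error depends on neither the number nor the sizes of the blocks. The form in (iii) need not be a tensor product, and this is what allows correlated noise.

To apply the theorem to measurements, fix $\rho,\eta\in(0,1)$ and set
$$\gamma=1-\eta(1-\rho),\qquad d=\left\lceil\frac{\ln(1/\eta)}{\eta(1-\rho)}\right\rceil.\tag{2.1}$$
Let $\mathsf SP$ be the part of $T_\gamma P$ of degree at most $d$.

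**Corollary 2.1 (Measurements are preserved).** *There is a universal $c\in(0,1/8]$ such that, if $\delta_m\le c\eta^7/N$ in Theorem 2.1, the following hold with probability at least $7/8$.*

*(a) $\|X^r_w\|_2\le2$ for all $r$.*

*(b) Let $(P_s)_{s\in[a]}$ be any POVM for which all $\mathsf SP_s$ are among the $X^r$. Then the algebra generated by the $(\mathsf SP_s)_w$ contains a POVM $(\tilde P_s)$ with $\|\tilde P_s-(\mathsf SP_s)_w\|_2\le9a\eta$ for all $s$.*

## 3 Nonlocal games with correlated noise

A *source* is a state $\psi$ on a finite or countable set of sites. Each site holds one qubit of Alice and one of Bob. The value $\omega(G,\psi)$ is the supremum of the winning probability over measurement systems that act on finitely many sites.

**Assumption 2.** Alice's marginal and Bob's marginal both equal $\tau$. There are $K\ge1$ and $\rho\in(0,1)$ such that all finitely supported Hermitian $X,Y$ satisfy
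$$|\psi(X\otimes Y)|\le K\|T_\rho X\|_2\|T_\rho Y\|_2.\tag{3.1}$$

Inequality (3.1) says that the source is noisy. By Cauchy–Schwarz, it holds with $K=1$ if $\psi$ is obtained by depolarizing any source with maximally mixed marginals.

The assumption does not require the noise to have an independent component. For example, take EPR pairs and completely depolarize a random set $S$ of them. Then (3.1) holds whenever $\mathbb P(S\cap U=\emptyset)\le K\rho^{2|U|}$ for all finite $U$. This includes bursts driven by a two-state Markov chain with positive transition probabilities.

### 3.1 Arbitrary classical correlations

Call $\psi$ *aligned* if $\psi(\sigma_u\otimes\sigma_v)=0$ whenever $u$ and $v$ have different supports. Every mixture of products of two-qubit states with maximally mixed marginals is aligned. In particular, EPR pairs remain aligned under Pauli errors with any joint distribution.

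**Theorem 3.1.** *Let $\psi$ be aligned and satisfy Assumption 2, and let $\epsilon\in(0,1)$. For any measurement systems $P,Q$ there are measurement systems $\tilde P,\tilde Q$, acting on a common set of at most*
$$q^7\exp\left\{\frac{C(aK/\epsilon)^2}{1-\rho}\right\}$$
*sites, whose entries are within $\epsilon$ of those of $P,Q$.*

As in the independent case [5], the bound is polynomial in the number of questions. It depends on the law of the noise only through $K$ and $\rho$.

### 3.2 Quantum memory and crosstalk

Interactions between pairs generally destroy alignment. We replace it by decay of correlations. Distances on $\mathbb Z^D$ are measured in the maximum norm.

**Assumption 3.** The sites are $\mathbb Z^D$. For some integer $\xi\ge2$, the source is a finite convex combination of $\xi\mathbb Z^D$-invariant sources $\varphi$ with maximally mixed marginals. Each $\varphi$ satisfies
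$$|\varphi(WW')-\varphi(W)\varphi(W')|\le\xi^{|S|+|S'|}e^{-\operatorname{dist}(S,S')/\xi}\tag{3.2}$$
for all two-party Pauli strings $W,W'$ supported on disjoint finite sets of sites $S,S'$.

For example, (3.2) holds for states prepared from product states by local circuits of bounded depth.

**Remark 1 (Sources with finite memory).** Consider a stationary source in which a fixed channel acts on a finite-dimensional memory and emits one pair per step. If its marginals are maximally mixed, Assumption 3 holds automatically.

Indeed, by [6, Section 3], the source is a finite convex combination of periodic states that factorize across gaps up to exponentially small errors. Applying this at the fewer than $|S|+|S'|$ gaps between $S$ and $S'$ gives (3.2). Each component has marginals $\tau$, because $\tau$ is ergodic for every power of the shift.

If the channel has a positive definite Choi matrix, then (3.1) holds as well. For $\rho$ close to $1$, the channel remains completely positive after $T_\rho^{-1}$ is applied to both emitted qubits.

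**Theorem 3.2.** *Under Assumptions 2 and 3, the approximation in Theorem 3.1 holds with $\tilde P,\tilde Q$ acting on the cube $[0,n_0)^D$. Here $n_0=C_*q^{21+3D}$, and $C_*$ is computable from $(a,\epsilon,K,\rho,\xi,D)$.*

**Corollary 3.1.** *Fix a source that satisfies Assumptions 2 and 3.*

*(a) If its Pauli expectations are computable, then $G\mapsto\omega(G,\psi)$ is computable.*

*(b) Suppose that, for each fixed weight, Pauli expectations in $[0,n)^D$ can be computed to accuracy $1/n$ in time polynomial in $n$. Then, for fixed $a$ and $\epsilon$, distinguishing $\omega(G,\psi)\ge v+\epsilon$ from $\omega(G,\psi)\le v$ is in NP.*

*In case (b), two-prover one-round proof systems that use $\psi$, with polynomial-length questions, constant-length answers and a constant gap, recognize only languages in NEXP.*

The hypothesis of (b) holds for every finite-memory source with rational data.

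## 4 Nonlocal games with arbitrary states

For general states, no bounded set of the original qubits suffices. Let $g\in\mathbb R^n$ be standard Gaussian and let $O$ be an orthogonal Walsh–Hadamard matrix. Give Alice the signs of $g$ and Bob the signs of $Og$. Any bounded sets of their bits are asymptotically independent. Yet Alice's first bit has correlation tending to $2/\pi$ with the normalized sum of Bob's bits.

We therefore compress each register by a channel. Call a linear map between matrix algebras *bistochastic* if it is completely positive, unital and preserves $\tau$.

**Theorem 4.1 (Compression of noisy measurements).** *There is a computable $n_0=n_0(q,a,\rho,\epsilon)$ with the following property. For every measurement system $P$ on any finite set $V$, there are a measurement system $\tilde P$ on a set $\tilde V$ of at most $n_0$ qubits and a bistochastic map $\Lambda:\mathcal M_{\tilde V}\to\mathcal M_V$ such that*
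$$\|\Lambda(T_\rho\tilde P^x_s)-T_\rho P^x_s\|_2\le\epsilon\quad\text{for all }x,s.$$

The statement concerns one player at a time, so it applies to any joint state of any number of players.

The *entropy deficit* of a state on $n$ qubits is $n$ minus its von Neumann entropy in bits. Fix an integer $\kappa\ge0$. Let the players choose registers of any size, and any joint state whose one-player marginals have deficit at most $\kappa$. Every qubit then passes through $T_\rho$, and the players measure. Let $\omega(G;\rho,\kappa)$ be the supremum of their winning probability.

**Theorem 4.2.** *The value $\omega(G;\rho,\kappa)$ is computable from $(G,\rho,\kappa)$, for any number of players. It is attained within $\epsilon$ by registers whose size is a computable function of $(k,q,a,\rho,\kappa,\epsilon)$.*

Already $\kappa=0$ allows two players to apply arbitrary unitaries to their halves of arbitrarily many EPR pairs before the noise acts. The bound on the deficit cannot be removed. Write $\omega^*(G)$ for the noiseless entangled value.

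**Proposition 4.1.** *For $\rho\ge4/5$, we have $\lim_{\kappa\to\infty}\omega(G;\rho,\kappa)=\omega^*(G)$. No computable function $\kappa(G)$ satisfies $\omega(G;\rho,\kappa(G))\ge\omega^*(G)-1/4$ for all two-player games.*

**Remark 2 (Limitations).** Our bound in Theorem 4.1 is of tower type. Also, our results do not cover prescribed sources whose marginals have a positive entropy deficit per site, such as generic thermal states.

## A Proofs of Section 2

### A.1 The martingale

**Proof** (of Theorem 2.1). Write $E_j,\nabla_j$ for $E_{B_j},\nabla_{B_j}$. Put $\Gamma(w)=\sum_r\|X^r_w\|_2^2$ and $\Delta=8dN$. A block is *live* if its weight is nonzero.

Start from $w=\mathbf 1$. While more than $m$ blocks are live and $\Gamma(w)\le8N$, choose a live block $j$ that minimizes $I_j(w)$. Multiply $w_j$ by a fresh variable $\zeta$, uniform on $\{0,\sqrt2\}$. This replaces each $X^r_w$ by
$$E_jX^r_w+\zeta\,\nabla_jX^r_w .$$
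The process stops almost surely, and we take its final weights. Note that $\zeta^2-1$ is a uniform sign.

*Step 1: the chosen influences are small.* A step changes $\Gamma$ by $(\zeta^2-1)I_j$. Thus $\Gamma$ is a nonnegative martingale with initial value at most $N$. It exceeds $8N$ with probability at most $1/8$, which proves (i).

A Pauli string of weight at most $d$ meets at most $d$ blocks, so $\sum_jI_j\le d\Gamma$. In a step with $l$ live blocks, the chosen influence $I$ is therefore at most $\Delta/l$. The expected number of such steps is at most $2$. Summing over $l>m$ gives
$$\mathbb E\sum_{\rm steps}I^2\le\frac{2\Delta^2}{m},\qquad \mathbb E\sum_{\rm steps}I^{3/2}\le\frac{4\Delta^{3/2}}{\sqrt m}.\tag{A.1}$$

*Step 2: characteristic functions.* In a given step, put
$$U=E_j\langle t,X_w\rangle,\qquad W=\nabla_j\langle t,X_w\rangle,\qquad g(z)=\tau(e^{i(U+zW)})\quad(z\in\mathbb R).$$
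The step changes $g(1)$ into $g(\zeta)$. Since $e^{iU}$ does not act on $B_j$ and $E_jW=0$, we have
$$g'(0)=i\tau(e^{iU}W)=0.$$

By Duhamel's formula, $i^{-p}g^{(p)}(z)$ is an average of traces of products of $p$ copies of $W$ separated by unitaries. Hölder's inequality gives $|g^{(p)}|\le\|W\|_p^p$. Cauchy–Schwarz gives $\|W\|_2^2\le|t|^2I$, and then (1.1) gives $\|W\|_3^3\le3^d|t|^3I^{3/2}$. Expanding both $g(\zeta)$ and $g(1)$ at zero,
$$g(\zeta)-g(1)=\tfrac12g''(0)(\zeta^2-1)+R,\qquad |R|\le\tfrac16(1+\zeta^3)\,3^d|t|^3I^{3/2}.$$

The first terms are martingale differences. By (A.1), their sum has $L^2$ norm at most $|t|^2\Delta/\sqrt{2m}\le\delta_m|t|^2$. Since $\mathbb E(1+\zeta^3)\le3$, the absolute remainders have expected sum at most $\delta_m|t|^3$. This proves (ii).

*Step 3: quadratic quantities.* For block diagonal $\beta$, the cross terms between $E_j$ and $\nabla_j$ vanish. A step therefore changes $\beta(X^r_w,X^{r'}_w)$ by
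$$(\zeta^2-1)\,\beta(\nabla_jX^r_w,\nabla_jX^{r'}_w).$$
This is a martingale difference bounded by $I$, so (A.1) proves (iii).

Finally, a step at block $j$ changes each $I_i$ by $(\zeta^2-1)I_{ij}$, where $I_{ij}=\sum_r\|\nabla_i\nabla_jX^r_w\|_2^2$. We have $I_{ij}\le I_j$ and $\sum_iI_{ij}\le dI_j$. The conditional expected increase of $\sum_iI_i^2$ is thus $\sum_iI_{ij}^2\le dI_j^2$. By (A.1), the total is at most $2d\Delta^2/m\le\delta_m^2$. This proves (iv). □

### A.2 Smoothing and rounding

The next two lemmas are versions of steps in [17].

**Lemma A.1.** *Let $(P_s)$ be a POVM and $X_s=\mathsf SP_s$. Then $\sum_sX_s=1$ and*
$$\|X_s\|_2\le1,\qquad\|T_\rho(X_s-P_s)\|_2\le2\eta,\qquad\tau\big(\operatorname{dist}(X_s,[0,1])^2\big)\le\eta^2 .$$

**Proof.** The map $\mathsf S$ is a linear contraction of $L^2$ that fixes $1$. By (2.1), $\|X_s-T_\gamma P_s\|_2\le\gamma^d\le\eta$. For every integer $l\ge0$,
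$$\rho^l(1-\gamma^l)\le l\rho^l(1-\gamma)\le\eta.$$
These two estimates give the second inequality. In an eigenbasis of $X_s$, the diagonal entries of $T_\gamma P_s$ lie in $[0,1]$. This gives the third. □

**Lemma A.2.** *Let $X_1,\dots,X_a$ be Hermitian, with sum $1$ and $\|(X_s)_-\|_2\le\theta$. The algebra they generate contains a POVM $(P_s)$ with $\|P_s-X_s\|_2\le3a\theta$.*

**Proof.** Let $Z=\sum_s(X_s)_-$, so that $\sum_s(X_s)_+=1+Z$. Write $(1+Z)^{1/2}=1+Y$ and define the POVM
$$P_s=(1+Y)^{-1}(X_s)_+(1+Y)^{-1}.$$
Then $(X_s)_+-P_s=YP_s+P_sY+YP_sY$. We have $0\le Y\le Z/2$ and $0\le YP_sY\le Y^2\le Z$. Hence $\|X_s-P_s\|_2\le\theta+2\|Z\|_2\le3a\theta$. □

**Proof** (of Corollary 2.1). Choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[0,2]$, vanishes outside $[-\eta,3]$, and has its first five derivatives bounded by $C\eta^{-5}$. Put $\phi(x)=x^2\chi(x)$. Then $|\hat\phi(t)|\le C\eta^{-5}(1+|t|)^{-5}$, and
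$$x_-^2-\eta^2\le x^2-\phi(x)\le4\operatorname{dist}(x,[0,1])^2.\tag{A.2}$$

Apply Theorem 2.1(ii) with Fourier inversion, and Theorem 2.1(iii) with $\beta(X,Y)=\tau(XY)$. For small enough $c$,
$$\mathbb E\sum_r\Big(|\tau\phi(X^r_w)-\tau\phi(X^r)|+\big|\|X^r_w\|_2^2-\|X^r\|_2^2\big|\Big)\le CN\eta^{-5}\delta_m\le\frac{\eta^2}8.$$
With probability at least $7/8$ the sum is at most $\eta^2$. On this event (a) holds. Moreover, (A.2) and Lemma A.1 give $\|((\mathsf SP_s)_w)_-\|_2^2\le6\eta^2$. The operators $(\mathsf SP_s)_w$ sum to $1$, so Lemma A.2 with $\theta=3\eta$ gives (b). □

## B Proofs of Section 3

We identify Alice's and Bob's algebras, so that both players' operators receive the same weights. Put $\beta(X,Y)=\psi(X\otimes Y)$. The marginals are maximally mixed, so $|\beta(X,Y)|\le\|X\|_2\|Y\|_2$.

Given blocks, let $\Pi_J$ project onto the Pauli strings that meet exactly the blocks indexed by $J$. By Cauchy–Schwarz, the form
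$$\beta_0(X,Y)=\sum_J\beta(\Pi_JX,\Pi_JY)$$
is block diagonal. In this appendix $N=2qa$, and $d$ is given by (2.1).

**Lemma B.1.** *Under Assumption 2, let $P,Q$ act on a finite union of disjoint finite blocks. Suppose that*
$$|\beta(X,Y)-\beta_0(X,Y)|\le\eta\|X\|_2\|Y\|_2\tag{B.1}$$
*for all Hermitian $X,Y$ of degree at most $d$ on this union. Then there are measurement systems on a common set of at most $m=\lceil C9^dd^3N^7\eta^{-14}\rceil$ blocks whose entries are within $37aK\eta$ of those of $P,Q$.*

**Proof.** Apply Theorem 2.1 to the $N$ operators $\mathsf SP^x_s$ and $\mathsf SQ^y_{s'}$. The choice of $m$ gives $\delta_m\le c\eta^7/N^2$. By (iii) and Markov's inequality, with probability at least $7/8$ every value of $\beta_0$ on a pair of these operators changes by at most $\eta$. Fix $w$ for which this event, the event in (i), and the conclusions of Corollary 2.1 all hold.

Drop the indices and write $X=\mathsf SP$, $Y=\mathsf SQ$. Consecutive terms in
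$$\beta(P,Q),\quad\beta(X,Y),\quad\beta_0(X,Y),\quad\beta_0(X_w,Y_w),\quad\beta(X_w,Y_w),\quad\beta(\tilde P,\tilde Q)$$
differ by at most $4K\eta$, $\eta$, $\eta$, $4\eta$ and $27a\eta$, respectively. The first bound uses (3.1) and Lemma A.1. The second and fourth use (B.1), and the last uses Corollary 2.1. □

**Proof** (of Theorem 3.1). Take single sites as blocks. Alignment says that $\beta=\beta_0$. Apply Lemma B.1 with $\eta=\epsilon/(37aK)$. □

**Proof** (of Theorem 3.2). Set $\eta=\epsilon/(40aK)$.

*Step 1: separated blocks satisfy (B.1).* Let $u,v$ have weight at most $d$. If exactly one of them is zero, then $\beta(\sigma_u,\sigma_v)=0$. Suppose both are nonzero and their supports have Hausdorff distance $h\ge1$. By symmetry, we may assume that some site of $\operatorname{supp}v$ is at distance $h$ from $\operatorname{supp}u$.

Consider the distances from the sites of $\operatorname{supp}v$ to $\operatorname{supp}u$, together with $0$. These are at most $d+1$ numbers, so two consecutive ones differ by at least $h/d$. Let $S'$ consist of the sites of $\operatorname{supp}v$ beyond this gap.

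The factor of $\sigma_u\otimes\sigma_v$ on $S'$ is a nontrivial Pauli string of Bob alone, so it has mean zero under every $\varphi$. The other factor is at distance at least $h/d$. Thus (3.2) gives
$$|\beta(\sigma_u,\sigma_v)|\le\xi^{2d}e^{-h/(d\xi)}.$$

For fixed $u$ there are at most $(4d(2h+1)^D)^d$ such $v$, and symmetrically for fixed $v$. Suppose the blocks are at mutual distance greater than $\ell$. If $u,v$ are supported on their union and meet different sets of blocks, then $h>\ell$. Hence every absolute row sum and column sum of $\beta-\beta_0$ is at most
$$\sum_{h>\ell}(4d(2h+1)^D)^d\,\xi^{2d}e^{-h/(d\xi)}.$$
Choose $\ell\ge1$, independently of $q$, so that this is at most $\eta$. Schur's test gives (B.1).

*Step 2: separating the blocks.* Let $b=\lceil ND\ell/((1-\rho)\eta^2)\rceil$. Choose $z$ uniformly from $\{0,\dots,b-1\}^D$. Take as blocks the cubes
$$z+by+[0,b-\ell)^D,\qquad y\in\mathbb Z^D,$$
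and let $F$ be the set of remaining sites. Each site lies in $F$ with probability at most $D\ell/b$. For each of the $N$ measurement operators $A$,
$$\mathbb E_z\|T_\rho\nabla_FA\|_2^2\le\frac{D\ell}{b}\sum_u|u|\rho^{2|u|}\hat A(u)^2\le\frac{\eta^2}{N}.$$

Fix $z$ for which all these norms are at most $\eta$, and replace every $A$ by $E_FA$. By (3.1), the entries change by at most $2K\eta$. Now apply Lemma B.1 to the finitely many blocks that the operators meet. We obtain measurement systems on a set $S$ of at most $M=mb^D$ sites.

*Step 3: moving the sites into a cube.* Join two sites of $S$ if their distance is at most $R$. Each connected component has diameter at most $MR$. Translate the components by vectors in $\xi\mathbb Z^D$ so that they lie in a row inside
$$[0,\,M(MR+R+\xi+1))^D,$$
still at mutual distance greater than $R$. Move the measurement operators with the sites.

By (3.2), the $\varphi$-expectation of a Pauli string on $S$ is within $M\xi^Me^{-R/\xi}$ of the product of its expectations over the components. The same holds after the move, and periodicity shows that the product is unchanged.

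Each measurement operator $A$ on $S$ has $\sum_u|\hat A(u)|\le2^M$. An entry therefore changes by at most $2M(4\xi)^Me^{-R/\xi}$. This is at most $\eta$ for some $R=O(M)$.

The total error is at most $40aK\eta=\epsilon$. The cube has side $O(M^3)=O(q^{21+3D})$, and all implied constants are computable from the stated parameters. □

**Proof** (of Corollary 3.1). Theorem 3.2 reduces (a) to an optimization over POVMs in a known dimension. Searching a finite net solves it to any accuracy.

For (b) we use the positivity tester of [5], in the following form. For fixed $d$ and $\theta>0$, a deterministic polynomial-time algorithm, given the Pauli coefficients of a Hermitian $X$ of degree at most $d$ with $\|X\|_2\le1$, distinguishes $\|X_-\|_2\le\theta$ from $\|X_-\|_2\ge2\theta$.

Take the cube of Theorem 3.2 for accuracy $\epsilon/(20a^2)$. Put $\eta=\epsilon/(100a^3K)$ and define $d$ by (2.1). A certificate lists Hermitian operators of degree at most $d$ on the cube, with rational coefficients, in place of the POVM elements. It has polynomial length. The verifier makes three checks.

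1. The operators for each question sum to $1$, and each has $2$-norm at most $2$.
2. Each operator, divided by $2$, passes the tester with $\theta=\eta$.
3. The formal winning probability, computed within $\epsilon/10$, is at least $v+\epsilon/2$.

If $\omega\ge v+\epsilon$, some strategy on the cube wins with probability at least $v+0.9\epsilon$. Apply $\mathsf S$ and round the coefficients with $2$-norm error at most $\eta$, preserving the sums. The negative parts have $2$-norm at most $2\eta$. The winning probability changes by at most $7a^2K\eta\le0.07\epsilon$, so the verifier accepts.

Conversely, suppose that the verifier accepts. Lemma A.2 gives POVMs within $12a\eta$ of the listed operators. They win with probability at least $v+0.4\epsilon-36a^3\eta>v$.

A proof system as in the statement defines a game of exponential size, which can be written down in exponential time. This gives the containment in NEXP. □

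## C Proofs of Section 4

**Proof** (of Theorem 4.1). We may assume $\epsilon<1$. Put $\eta=\epsilon/(20a)$ and $N_0=qa$. Define $d$ by (2.1), and let $M=2\cdot3^{d/2}$.

*Step 1: parameters.* For each integer $h\ge0$, make the following choices in order. Put $J=N_04^h$. Take $\lambda,\alpha$ from Lemma D.3 for $(J,M,\eta)$, and write $d\mu=e^{-\lambda^2|t|^2/2}dt$ on $\mathbb R^J$. Choose $\nu>0$ with
$$\sqrt J\nu\le\eta,\qquad 2\sqrt J\nu\int|t|\,d\mu\le\alpha/2.$$
Take $\theta_0$ from Lemma D.2 for $(J,M,\nu)$. Choose $\theta=\theta(h)\in(0,1)$ with
$$320\,d\,81^d\theta\le\theta_0^2,\qquad8\theta\int(|t|^2+|t|^3)\,d\mu\le\alpha/2.$$
Finally, with $N=N_0+J$, choose $m=m(h)$ so that $\delta_m\le\min\{\theta,c\eta^7/N\}$. All these choices are computable.

*Step 2: splitting the qubits.* Order the qubits by decreasing
$$\iota_i=\sum_{x,s}\|\nabla_i\mathsf SP^x_s\|_2^2.$$
Their sum is at most $dN_0$. Define $h_0=0$ and $h_{l+1}=h_l+\lceil(dN_0)^2/\theta(h_l)\rceil$. For some $l<\lceil dN_0/\eta^2\rceil$, the qubits with ranks in $(h_l,h_{l+1}]$ have total influence at most $\eta^2$.

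Let $n_0$ be the maximum of $h_l+m(h_l)$ over this range of $l$. If $|V|\le n_0$ there is nothing to prove. Otherwise fix $l$ as above and use the parameters for $h=h_l$. Let $H$ be the first $h$ qubits, $F$ those with ranks in $(h_l,h_{l+1}]$, and $L$ the rest. Then
$$\sum_{i\in L}\iota_i^2\le\frac{(dN_0)^2}{h_{l+1}}\le\theta.$$

Put $X^x_s=\mathsf SE_FP^x_s$. The choice of $F$ and Lemma A.1 give
$$\|T_\rho(X^x_s-P^x_s)\|_2\le3\eta.\tag{C.1}$$
Expand
$$T_\rho X^x_s=\sum_{u\in\{0,1,2,3\}^H}\sigma_u\otimes Y^{x,s,u},\qquad Y^{x,s,u}\in\mathcal M_L,\tag{C.2}$$
and list the coefficients as $Y^1,\dots,Y^J$. They are Hermitian, have degree at most $d$, and have $2$-norm at most $1$. Also, $\sum_j\|\nabla_iY^j\|_2^2\le\iota_i$ for $i\in L$.

*Step 3: deleting qubits.* Apply Theorem 2.1 to the $N$ operators $X^x_s$ and $Y^j$, with the single qubits of $L$ as blocks. Initially $\sum_iI_i(\mathbf 1)^2\le4\theta$. By (iv), (ii) and Markov's inequality, each of the bounds
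$$\sum_iI_i(w)^2\le40\theta,\qquad\int\big|\tau(e^{i\langle t,Y_w\rangle})-\tau(e^{i\langle t,Y\rangle})\big|\,d\mu\le\alpha/2\tag{C.3}$$
fails with probability at most $1/8$. We can therefore fix $w$ that satisfies (C.3), the event in (i), and the conclusions of Corollary 2.1.

Let $\tilde L\subset L$ be the surviving qubits and $\tilde V=H\cup\tilde L$. Then $|\tilde V|\le n_0$. Corollary 2.1 gives a measurement system $\tilde P$ on $\tilde V$ with
$$\|\tilde P^x_s-(X^x_s)_w\|_2\le9a\eta.\tag{C.4}$$

*Step 4: the channel.* By (1.1), all $Y^j$ and $Y^j_w$ have $4$-norm at most $M$. By Lemma D.1, the commutators within each of these two tuples have $2$-norm at most $\theta_0$. Lemma D.2 gives commuting tuples $Z\subset\mathcal M_L$ and $\tilde Z\subset\mathcal M_{\tilde L}$, with $4$-norms at most $M$, such that
$$\|Z^j-Y^j\|_2\le\nu,\qquad\|\tilde Z^j-Y^j_w\|_2\le\nu.$$

Choose joint eigenbases $(e_p)$ and $(\tilde e_r)$, with eigenvalue vectors $z(p),\tilde z(r)\in\mathbb R^J$. For uniformly random $p$ and $r$, these vectors have characteristic functions $\tau(e^{i\langle t,Z\rangle})$ and $\tau(e^{i\langle t,\tilde Z\rangle})$. For Hermitian $A,B$ we have $|\tau(e^{iA})-\tau(e^{iB})|\le\|A-B\|_2$. Together with (C.3) and the choice of $\nu$, this shows that the two characteristic functions are within $\alpha$ in $L^1(\mu)$.

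Lemma D.3 now gives a coupling $\pi$ of the two uniform indices with $\mathbb E|z(p)-\tilde z(r)|^2\le\eta^2$. Define
$$\Lambda_0(A)=\sum_{p,r}\pi(r\mid p)\,\langle\tilde e_r,A\tilde e_r\rangle\,e_pe_p^*.$$
This map is bistochastic. Jensen's inequality gives $\sum_j\|\Lambda_0\tilde Z^j-Z^j\|_2^2\le\eta^2$. Bistochastic maps contract the $2$-norm by the Kadison–Schwarz inequality, so
$$\Big(\sum_j\|\Lambda_0Y^j_w-Y^j\|_2^2\Big)^{1/2}\le\eta+2\sqrt J\nu\le3\eta.$$

Let $\Lambda=\mathrm{id}_H\otimes\Lambda_0$, viewed as a map into $\mathcal M_V$. Reweighting commutes with $T_\rho$ and does not affect $H$. Hence (C.2) gives
$$\|\Lambda T_\rho(X^x_s)_w-T_\rho X^x_s\|_2\le3\eta.$$
With (C.1) and (C.4), the total error is at most $(9a+6)\eta\le\epsilon$. □

**Proof** (of Theorem 4.2). Put $\epsilon'=\epsilon/(ka^k)$ and $b=(\kappa+1)/\epsilon'^2$. Take any admissible state $\psi$ and any measurement systems. Apply Theorem 4.1 to each player with accuracy at most $e^{-b/2}$, obtaining $\tilde P_i$ and $\Lambda_i$. Define the state
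$$\tilde\psi=\psi\circ(\Lambda_1\otimes\cdots\otimes\Lambda_k).$$
The deficit of a marginal is its relative entropy with respect to $\tau$. Since $\tau\circ\Lambda_i=\tau$, data processing shows that $\tilde\psi$ is admissible.

For an element of player $i$'s measurement system, let $W=\Lambda_iT_\rho\tilde P_i-T_\rho P_i$. Then $W$ is Hermitian, $\|W\|\le1$ and $\tau(W^2)\le e^{-b}$. The Gibbs variational principle for the marginal $\psi_i$ gives
$$b\,\psi_i(W^2)\le\kappa\ln2+\ln\tau(e^{bW^2})\le\kappa+e^b\tau(W^2)\le\kappa+1.$$
Thus $\psi_i(W^2)\le\epsilon'^2$. By Cauchy–Schwarz, replacing $T_\rho P_i$ by $\Lambda_iT_\rho\tilde P_i$ changes an entry by at most $\epsilon'$. Making this replacement for all $k$ players changes the winning probability by at most $\epsilon$. This bounds the size of the registers. Smaller registers can be padded with maximally mixed qubits.

It remains to optimize in a known dimension. For $\kappa=0$ the problem is semialgebraic, so Tarski's algorithm applies. For $\kappa\ge1$, the deficit is convex and has an explicit modulus of continuity. A state with deficits at most $\kappa+\theta$ becomes admissible when it is mixed with weight $\theta$ of the maximally mixed state. Searching a fine enough net therefore gives the value to any accuracy. □

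**Proof** (of Proposition 4.1). Since $T_\rho$ maps POVMs to POVMs, $\omega(G;\rho,\kappa)\le\omega^*(G)$.

For $\rho\ge4/5$ the depolarizing channel has positive quantum capacity [2]. The players can therefore encode the registers of any finite-dimensional strategy into $n$ qubits each, and decode after the noise, with error tending to zero as $n\to\infty$. Every deficit is at most $n$. This proves the limit.

A computable $\kappa(G)$ as in the statement would, by Theorem 4.2, distinguish $\omega^*(G)=1$ from $\omega^*(G)\le1/2$. This is impossible by [11]. □

## D Auxiliary lemmas

**Lemma D.1.** *If $Y,Y'\in\mathcal M_V$ have degree at most $d$, then*
$$\|[Y,Y']\|_2^2\le8d\,81^d\sum_{i\in V}\|\nabla_iY\|_2^2\,\|\nabla_iY'\|_2^2.$$

**Proof.** Identify $\{0,1,2,3\}$ with $\mathbb F_2^2$, so that $\sigma_u\sigma_v$ is a phase times $\sigma_{u+v}$. If $\sigma_u$ and $\sigma_v$ do not commute, then $u_i$, $v_i$ and $u_i+v_i$ are all nonzero for some $i$.

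Let $f_i,g_i$ be the functions on $\mathbb F_2^{2|V|}$ whose Walsh coefficients are the absolute values of the Pauli coefficients of $\nabla_iY$ and $\nabla_iY'$. The coefficient of $\sigma_z$ in $[Y,Y']$ vanishes if $|z|>2d$. Otherwise its modulus is at most
$$2\sum_{i\in\operatorname{supp}z}\widehat{f_ig_i}(z).$$
Cauchy–Schwarz and Parseval give $\|[Y,Y']\|_2^2\le8d\sum_i\|f_ig_i\|_2^2$.

The functions $f_i,g_i$ have Boolean degree at most $2d$. Bonami's inequality [3] gives $\|f_i\|_4\le3^d\|f_i\|_2$, and likewise for $g_i$. Hölder's inequality completes the proof. □

The next lemma is a version of the theorems of Glebsky [10] and of Filonov and Kachkovskiy [7].

**Lemma D.2.** *Given $J$, $M\ge1$ and $\nu>0$, one can compute $\theta_0>0$ with the following property in every dimension. Let $Y^1,\dots,Y^J$ be Hermitian, with $\|Y^j\|_4\le M$ and $\|[Y^i,Y^j]\|_2\le\theta_0$. Then there are commuting Hermitian $Z^j$ with $\|Z^j\|_4\le M$ and $\|Z^j-Y^j\|_2\le\nu$.*

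**Proof.** Clip all eigenvalues to $[-R,R]$, where $R=2M^2/\nu$. This moves each operator by at most $\nu/2$ in $2$-norm. It does not increase commutator norms, since $\|[f(Y),W]\|_2\le\|[Y,W]\|_2$ for $1$-Lipschitz $f$, as one sees in an eigenbasis of $Y$.

Suppose that the current commutator norms are at most $\theta\le1$. Partition $\mathbb R$ into intervals of length $\sqrt\theta$, with a uniformly random offset. Let $\mathcal P$ be the pinching by the corresponding spectral projections of $Y^1$. Two eigenvalues at distance $g$ are separated with probability at most $g/\sqrt\theta$. By Cauchy–Schwarz,
$$\mathbb E\|Y^j-\mathcal PY^j\|_2^2\le\theta^{-1/2}\|Y^j\|_2\|[Y^1,Y^j]\|_2\le M\sqrt\theta.$$
Fix an offset for which all these distances are at most $\theta_1=(JM)^{1/2}\theta^{1/4}$.

Obtain $Z^1$ by moving each eigenvalue of $Y^1$ to the point nearest zero in the closure of its interval. For $j\ge2$, replace $Y^j$ by $\mathcal PY^j$. No $4$-norm or operator norm increases, and each operator moves by at most $\theta_1$. The new $Y^j$ commute with $Z^1$, and their mutual commutators have $2$-norm at most $\theta+4R\theta_1$.

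Repeat with $Y^2,\dots,Y^J$. All later operators lie in the unital algebra that these generate, so they still commute with $Z^1$. The total displacement after $J$ rounds is bounded by an explicit function of $\theta_0$ that tends to zero with $\theta_0$. Choose $\theta_0$ to make it at most $\nu/2$. □

**Lemma D.3.** *Given $J,M,\eta$, one can compute $\lambda,\alpha>0$ with the following property. Let $z,\tilde z$ be random vectors in $\mathbb R^J$ whose coordinates have $L^4$ norm at most $M$. If*
$$\int\big|\mathbb Ee^{i\langle t,z\rangle}-\mathbb Ee^{i\langle t,\tilde z\rangle}\big|\,e^{-\lambda^2|t|^2/2}\,dt\le\alpha,$$
*then they can be coupled with $\mathbb E|z-\tilde z|^2\le\eta^2$.*

**Proof.** Take $\lambda=\eta/(3\sqrt J)$ and add independent $N(0,\lambda^2I)$ noise to both vectors. This moves each law by at most $\eta/3$ in the Wasserstein distance $W_2$. The lengths of the smoothed vectors have $L^4$ norm at most $M'=\sqrt J(M+2\lambda)$.

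By Fourier inversion, their densities differ everywhere by at most $\alpha$. For every $R>0$, their total variation distance is therefore at most
$$p=\alpha(2R)^J+(M'/R)^4.$$
Under a maximal coupling, their $L^2$ distance is at most $2M'p^{1/4}$. Choose $R$, and then $\alpha$, so that this is at most $\eta/3$. The triangle inequality for $W_2$ completes the proof. □
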